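\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vo}{\mathbf{o}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A Short Proof of the Tight Inapproximability of Non-monotone DR-Submodular Maximization over General Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
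\maketitle

\begin{abstract}
A non-negative DR-submodular function can be maximized over a convex set up to a factor of $\tfrac14(1-m)$, where $m$ is the smallest $\ell_\infty$-norm of a feasible vector. Mualem and Feldman~\cite{MF} proved that no sub-exponential time algorithm improves on this factor, for any fixed $m<1$. Their proof relies on the smoothing lemma of Vondr\'ak's symmetry gap framework~\cite{Von}, and also on estimates from inside the proof of that lemma. We give a short and direct proof of their theorem. The hard objective is an explicit function of four averages of the coordinates, the constraint is the unit cube cut by one halfspace, and the only external tool is Hoeffding's inequality. The smoothing lemma is replaced by a single double integral.
\end{abstract}

\section{Introduction}

DR-submodular functions are the continuous functions with diminishing returns. How well they can be maximized depends heavily on the constraint set $\cK\subseteq[0,1]^n$. Constant approximation ratios are available when $\cK$ is down-closed, but Vondr\'ak~\cite{Von} ruled them out for non-monotone objectives and general convex sets. D\"urr et al.~\cite{Durr} found that the ratio can instead be expressed in terms of $m=\min_{\vx\in\cK}\|\vx\|_\infty$. Du et al.~\cite{DLWXZ} raised their ratio to $\tfrac14(1-m)$, and Du~\cite{Du} obtained this ratio in polynomial time. Mualem and Feldman~\cite{MF} then resolved the problem. They showed that $\tfrac14(1-m)$ is optimal, and that it can be attained online as well.

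The algorithmic half of this resolution now has a very short proof, due to Zhang et al.~\cite{Zhang}. For the optimality theorem we know of no proof other than the original one. This paper gives a much simpler proof of that theorem.

\paragraph{Offline setting.}
Our result is a self-contained proof of Theorem~5.1 of~\cite{MF}, in a slightly stronger form (Theorem~\ref{thm:hard}). The original proof starts from a directed cut function and turns it into two continuous functions using Lemma~3.2 of~\cite{Von}. That lemma is the main technical part of the symmetry gap framework. It does not state the smoothness bound that is needed, so its proof has to be reopened. The two functions are then lifted to many permuted copies of a polytope, and smoothness, feasibility and the optimal values are carried through the lifting.

We work directly in the final dimension, and hide one random set $S$ of coordinates. The objective depends on $S$ only through a term $\rho(u,v)$, where $u$ and $v$ are linear forms measuring the correlation of the input with $S$. The function $\rho$ must vanish near the origin, and must otherwise behave like the product $uv$. The main idea is to \emph{cut off the mixed derivative of $uv$ and integrate}, rather than to cut off the function and differentiate. The mixed derivative then lies in $[0,1]$ by construction, and the other second derivatives are bounded by an arctangent integral. Non-negativity, DR-submodularity and smoothness of the objective follow in a few lines.

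Several ingredients are borrowed. Hiding a random set, and running the algorithm on a reference function, is the method of Feige et al.~\cite{FMV}. The use of directed cuts, of a cutoff that varies slowly over many scales, and of a small concave correction comes from Vondr\'ak~\cite{Von}. Our polytope is a simplified form of the one in~\cite{MF}. What we add is the integral construction of $\rho$ and the explicit instance built on it.

\paragraph{Online setting.}
So that both directions of the $\tfrac14(1-m)$ threshold can be checked here, we also prove the online guarantee (Theorem~\ref{thm:online}). This part is not new. It follows Zhang et al.~\cite{Zhang}, in the linearized form of Pedramfar and Aggarwal~\cite{PA}, and our inapproximability proof does not use it.

\subsection{Related work}

\paragraph{Oracle lower bounds.}
The symmetry gap framework is the standard route to hardness for constrained submodular maximization. It was applied to matroid and cardinality constraints by Oveis Gharan and Vondr\'ak~\cite{OV}, and recently by Feldman and Kuhnle~\cite{FK} and by Aggarwal and Lu~\cite{AL}. The last work also treats DR-submodular functions over down-closed sets, using a smoothing step that makes values and gradients agree. Constructions that avoid Vondr\'ak's lemma are known for other problems, including unconstrained maximization~\cite{FMV}, monotone $k$-submodular maximization~\cite{Chen} and submodular facility location~\cite{ENN}.

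\paragraph{Online DR-submodular optimization.}
Thang and Srivastav~\cite{TS} gave the first online algorithm for non-monotone objectives over general convex sets. The algorithm of~\cite{MF} attains the optimal ratio with $O(\sqrt T)$ regret over $T$ time steps, using $O(\sqrt T)$ gradients per step. One gradient per step suffices~\cite{Zhang,PA}.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the model and states two known lemmata. Section~\ref{sec:online} recalls the online algorithm. Section~\ref{sec:hard} contains the new proof, and can be read immediately after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

A continuously differentiable function $F\colon[0,1]^n\to\bR$ is \emph{DR-submodular} if $\nabla F(\vx)\ge\nabla F(\vy)$ whenever $\vx\le\vy$, where vectors are compared coordinate-wise. It is \emph{$\beta$-smooth} if $\nabla F$ is $\beta$-Lipschitz in the Euclidean norm. In particular, a twice continuously differentiable function whose Hessian entries all lie in $[-\lambda,0]$ is DR-submodular and $n\lambda$-smooth. A polytope is \emph{solvable} if linear functions can be optimized over it in polynomial time. We write $\bar a$ for the average of the coordinates of a vector $\va$, and $\one_S$ for the characteristic vector of a set $S$.

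An offline algorithm knows $\cK$, and must output a vector of $\cK$. It learns about $F$ through adaptive \emph{accesses}. As in~\cite{MF}, an access may be made at any point $\vx\in[0,1]^n$, feasible or not. Its answer is determined by the values of $F$ in an arbitrarily small neighborhood of $\vx$. This covers the value, the gradient and higher derivatives.

In the online problem there are $T$ time steps. In step $t$ the algorithm plays a vector $\vy^{(t)}\in\cK$, and earns $F_t(\vy^{(t)})$. Only afterwards does it get access to unbiased estimators of the gradient of $F_t$.

The first lemma is the only external result used in Section~\ref{sec:hard}.

\begin{lemma}[Hoeffding~\cite{Hoe}, Theorem~1 and Section~6]\label{lem:hoeffding}
Let $\va\in[0,1]^N$, and let $S$ be a uniformly random subset of $[N]$ of size $\ell$. For every $\delta>0$,
\[
\Pr\Big[\Big|\tfrac1\ell\textstyle\sum_{p\in S}a_p-\bar a\Big|\ge\delta\Big]\le 2e^{-2\delta^2\ell}.
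\]
\end{lemma}

The second lemma is used only in Section~\ref{sec:online}. It combines two inequalities that go back to~\cite{HSK} and~\cite{FNS}, and we prove it in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
If $F$ is non-negative and DR-submodular, then for all $\vy,\vo\in[0,1]^n$,
\[
\langle\nabla F(\vy),\vo-\vy\rangle+2F(\vy)\ge(1-\|\vy\|_\infty)F(\vo).
\]
\end{lemma}

\section{Online Maximization}\label{sec:online}

This section recalls the algorithm of~\cite{Zhang,PA}. Let $\cK$ be closed and convex with diameter $D$, let $\vz\in\cK$ satisfy $\|\vz\|_\infty=m$, and let $B$ bound the norms of the gradient estimators. The algorithm uses one online linear optimizer $\cE$. In step $t$, $\cE$ picks $\vx^{(t)}\in\cK$ and then receives a vector $\vg^{(t)}$ of norm at most $B$. It guarantees $\sum_{t}\langle\vg^{(t)},\vo-\vx^{(t)}\rangle\le\cR(T)$ for every such sequence and every $\vo\in\cK$. For example, projected gradient ascent with step size $D/(B\sqrt T)$ has $\cR(T)=DB\sqrt T$~\cite{Zin}.

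In step $t$ the algorithm plays $\vy^{(t)}=(\vx^{(t)}+\vz)/2$. It then draws $r\in[0,\frac12]$ with density $\frac23(1-r)^{-3}$, and passes to $\cE$ an unbiased estimator $\vg^{(t)}$ of $\nabla F_t\big((1-r)\vz+r\vx^{(t)}\big)$.

\begin{theorem}[\cite{MF,Zhang}]\label{thm:online}
If $F_1,\dots,F_T$ are non-negative and DR-submodular, then for every $\vo\in\cK$,
\[
\bE\Big[\sum_{t=1}^TF_t(\vy^{(t)})\Big]\ge\frac{1-m}{4}\cdot\bE\Big[\sum_{t=1}^TF_t(\vo)\Big]-\frac38\cR(T).
\]
\end{theorem}

\begin{proof}
Fix $t$, and write $F=F_t$, $\vx=\vx^{(t)}$, $\vy_r=(1-r)\vz+r\vx$ and $\varphi(r)=F(\vy_r)$. We have $1-\|\vy_r\|_\infty\ge(1-r)(1-m)$ and $\vo-\vy_r=(\vo-\vx)+(1-r)(\vx-\vz)$. Thus, Lemma~\ref{lem:local} applied at $\vy_r$ and divided by $(1-r)^3$ gives
\[
\frac{\langle\nabla F(\vy_r),\vo-\vx\rangle}{(1-r)^3}+\frac{d}{dr}\,\frac{\varphi(r)}{(1-r)^2}\ge\frac{(1-m)F(\vo)}{(1-r)^2}.
\]
Integrating over $[0,\frac12]$ and using $\varphi(0)\ge0$, we get
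\[
\tfrac32\,\bE\big[\langle\vg^{(t)},\vo-\vx^{(t)}\rangle\,\big|\,\vx^{(t)},F_t\big]+4F_t(\vy^{(t)})\ge(1-m)F_t(\vo).
\]
Now take expectations, sum over $t$, and apply the guarantee of $\cE$.
\end{proof}

An offline algorithm with the same ratio, up to an additive error of $\frac38\cR(T)/T$, is obtained by using one objective in all steps and returning a random played vector.

\section{Inapproximability}\label{sec:hard}

In this section we prove the following theorem.

\begin{theorem}\label{thm:hard}
For every $h\in[0,1)$ and $\eps>0$, there is a constant $c>0$ such that the following holds for infinitely many $n$. There is a solvable polytope $\cK\subseteq[0,1]^n$ with $\min_{\vx\in\cK}\|\vx\|_\infty=h$ over which no algorithm making at most $e^{cn}$ accesses, even a randomized one, obtains $(\frac14(1-h)+\eps)$-approximation in expectation for non-negative DR-submodular functions $F$. This remains true if $F$ is promised to be twice continuously differentiable and $1$-smooth, with $\max_{\vx\in\cK}F(\vx)\ge\frac12$.
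\end{theorem}

Theorem~5.1 of~\cite{MF} is the same statement for sub-exponential time algorithms, with the weaker promises that $F$ is continuously differentiable and $\mathrm{poly}(n)$-smooth and has optimum $\Omega(n^{-1})$. It therefore follows from Theorem~\ref{thm:hard}.

We may assume that $\eps\le1$. Set
\[
k=\Big\lceil\frac{8}{\eps(1-h)}\Big\rceil\ge8,\qquad \eta=k^{-3},\qquad \delta=e^{-1/(2\eta)}.
\]
We begin with our substitute for the product $uv$. Define
\[
\rho(u,v)=\int_0^u\!\!\int_0^v\mu(s,t)\,dt\,ds,
\qquad\text{where}\qquad
\mu(s,t)=\Big(\max\Big\{0,\;1+\eta\ln\frac{s^2+t^2}{2}\Big\}\Big)^2
\]
and $\mu(0,0)=0$. The integrals are oriented, so replacing $\mu$ by $1$ would give exactly $uv$. Subscripts of $\rho$ and $\mu$ denote partial derivatives.

\begin{lemma}\label{lem:rho}
The function $\rho$ is twice continuously differentiable, and for all $u,v\in[-1,1]$:
\begin{enumerate}
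\item $\rho(u,v)=0$ if $|u|,|v|\le\delta$.
\item $\rho_{uv}(u,v)\in[0,1]$, and $\rho(u,v)=\theta uv$ for some $\theta=\theta(u,v)\in[0,1]$.
\item $|\rho_{uu}(u,v)|\le2\pi\eta$ and $|\rho_{vv}(u,v)|\le2\pi\eta$.
\item $\rho(u,v)\ge uv-4\eta$ if $u,v\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\mu$ vanishes on $[-\delta,\delta]^2$, which gives Part~1. Since $z\mapsto(\max\{0,z\})^2$ is continuously differentiable, so is $\mu$, and hence $\rho$ is twice continuously differentiable. On $[-1,1]^2$ the maximum in the definition of $\mu$ lies in $[0,1]$. This gives Part~2, because $\rho_{uv}=\mu$ and $\rho(u,v)$ is $uv$ times an average of $\mu$. It also gives $|\mu_s(s,t)|\le4\eta|s|/(s^2+t^2)$ away from the origin. Therefore, for $u\ne0$,
\[
|\rho_{uu}(u,v)|=\Big|\int_0^v\mu_s(u,t)\,dt\Big|\le4\eta\int_0^\infty\frac{|u|}{u^2+t^2}\,dt=2\pi\eta.
\]
Part~3 follows by continuity and symmetry. Finally, $(\max\{0,z\})^2\ge2z-1$ and $(s^2+t^2)/2\ge st$, so $\mu(s,t)\ge1+2\eta\ln(st)$ for $s,t\in(0,1]$. Part~4 follows because $\ln(st)$ is non-positive on $(0,1]^2$, and its integral over this square is $-2$.
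\end{proof}

We can now write down the hard instances. Let $\ell\ge2k$ be an integer, $N=k\ell$ and $n=2N$. We view a vector of $[0,1]^n$ as a pair $\vx=(\va,\vb)$ with $\va,\vb\in[0,1]^N$. The constraint is
\[
\cK=\big\{(\va,\vb)\in[0,1]^n \;:\; 1-\bar b\le(1-h)(1-k\bar a)\big\}.
\]
Linear optimization over $\cK$ is a fractional knapsack problem, so $\cK$ is solvable. Every vector of $\cK$ has $\bar b\ge h$, and $(\mathbf 0,h\one)\in\cK$. Hence, $\min_{\vx\in\cK}\|\vx\|_\infty=h$.

For a set $S\subseteq[N]$ of size $\ell$, define
\[
u_S(\vx)=\frac1\ell\sum_{p\in S}a_p-\bar a
\qquad\text{and}\qquad
v_S(\vx)=\bar b-\frac1\ell\sum_{p\in S}b_p,
\]
both of which lie in $[-1,1]$. The reference function $G$ and the objective $F_S$ are
\begin{align*}
G(\vx)&=k\bar a(1-\bar b)+\tfrac4k\big[\bar a(1-\bar a)+\bar b(1-\bar b)\big],\\
F_S(\vx)&=G(\vx)+\rho\big(u_S(\vx),v_S(\vx)\big).
\end{align*}
The first term of $G$ is a directed cut function, and it absorbs the mixed derivative of $\rho$. The second term is a small concave correction that absorbs $\rho_{uu}$ and $\rho_{vv}$. The next lemma makes this precise.

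\begin{lemma}\label{lem:valid}
The function $F_S$ is twice continuously differentiable, non-negative, DR-submodular and $1$-smooth.
\end{lemma}

\begin{proof}
Differentiability follows from Lemma~\ref{lem:rho}. Let $w_p=k-1$ for $p\in S$, and $w_p=-1$ otherwise. These weights sum to zero, and
\[
u_S=\frac1N\sum_{p}w_pa_p,\qquad v_S=\frac1N\sum_{q}w_q(1-b_q).
\]
Since $-(k-1)\le w_pw_q\le(k-1)^2$, we have
\begin{equation}\label{eq:weights}
0\le k+\theta w_pw_q\le k^2\qquad\text{for all }p,q\in[N]\text{ and }\theta\in[0,1].
\end{equation}
Dropping the second term of $G$ and using Part~2 of Lemma~\ref{lem:rho}, we get, for some $\theta\in[0,1]$,
\[
F_S(\vx)\ge k\bar a(1-\bar b)+\theta u_Sv_S=\frac1{N^2}\sum_{p,q}(k+\theta w_pw_q)\,a_p(1-b_q)\ge0.
\]
Next, for all $p,q\in[N]$, including $p=q$, the chain rule gives
\begin{gather*}
N^2\frac{\partial^2F_S}{\partial a_p\partial b_q}=-(k+\rho_{uv}w_pw_q),\\
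N^2\frac{\partial^2F_S}{\partial a_p\partial a_q}=-\frac8k+\rho_{uu}w_pw_q,\qquad
N^2\frac{\partial^2F_S}{\partial b_p\partial b_q}=-\frac8k+\rho_{vv}w_pw_q.
\end{gather*}
The first expression lies in $[-k^2,0]$ by~\eqref{eq:weights} and Part~2 of Lemma~\ref{lem:rho}. So do the other two, since Part~3 bounds their last terms in absolute value by $2\pi\eta k^2<8/k$. Thus, all entries of the Hessian lie in $[-\ell^{-2},0]$. It follows that $F_S$ is DR-submodular, with smoothness parameter at most $n/\ell^2=2k/\ell\le1$.
\end{proof}

It remains to compare the optimal values of $G$ and $F_S$.

\begin{lemma}\label{lem:gap}
We have $\max_{\vx\in\cK}G(\vx)\le\frac14(1-h)+\frac\eps4$ and $\max_{\vx\in\cK}F_S(\vx)\ge1-\frac\eps2$.
\end{lemma}

\begin{proof}
For $\vx\in\cK$, the constraint gives
\[
G(\vx)\le(1-h)\cdot k\bar a(1-k\bar a)+\frac2k\le\frac{1-h}4+\frac\eps4.
\]
For the second bound, let $\tau=1-\frac1{k(1-h)}\in[0,1]$ and $\vx=(\tau\one_S,\one-\one_S)$. Here $k\bar a=\tau$ and $1-\bar b=\frac1k=(1-h)(1-\tau)$, so $\vx\in\cK$. Moreover, $u_S(\vx)=\tau(1-\frac1k)$ and $v_S(\vx)=1-\frac1k$. By $G\ge0$ and Part~4 of Lemma~\ref{lem:rho},
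\[
F_S(\vx)\ge\tau\Big(1-\frac1k\Big)^2-\frac4{k^3}\ge\tau-\frac3k\ge1-\frac4{k(1-h)}\ge1-\frac\eps2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmata~\ref{lem:valid} and~\ref{lem:gap}, every $F_S$ satisfies the promises of the theorem. Let $c=\delta^2/(2k)$, and consider an algorithm making at most $e^{cn}=e^{\delta^2\ell}$ accesses. We may assume that it respects this budget and outputs a vector of $\cK$ for every objective, since enforcing this does not change its behavior on the functions $F_S$.

Fix the random bits of the algorithm, and run it on $G$. Let $X$ consist of the points it accesses together with its output, so $|X|\le2e^{\delta^2\ell}$. Now choose $S$ uniformly at random among the subsets of $[N]$ of size $\ell$. The set $X$ does not depend on $S$. By Lemma~\ref{lem:hoeffding} and the union bound, the event
\[
|u_S(\vx)|<\delta\quad\text{and}\quad|v_S(\vx)|<\delta\qquad\text{for all }\vx\in X
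\]
fails with probability at most $4|X|e^{-2\delta^2\ell}\le8e^{-\delta^2\ell}$. This is less than $\eps/4$ for every large enough $\ell$.

When the event holds, Part~1 of Lemma~\ref{lem:rho} shows that $F_S=G$ in a neighborhood of every point of $X$. By induction on the accesses, the algorithm then gets the same answers from $F_S$ as from $G$. It therefore outputs the same vector $\vy\in\cK$, and $F_S(\vy)=G(\vy)$. By Lemma~\ref{lem:gap}, its approximation ratio in this case is at most
\[
\frac{(1-h)/4+\eps/4}{1-\eps/2}\le\frac{1-h}4+\frac{3\eps}4,
\]
where we used $\eps\le1$. When the event fails, the ratio is at most $1$. Hence, the expected ratio over $S$ is less than $\frac14(1-h)+\eps$. Averaging over the random bits, we conclude that there is a set $S$ for which the expected ratio of the algorithm on $F_S$ is less than $\frac14(1-h)+\eps$.
\end{proof}

\noindent\textbf{Remark:} The ratio in Theorem~\ref{thm:online} is optimal as well. Suppose that a polynomial time online algorithm has ratio $\frac14(1-h)+\eps$, with regret $\mathrm{poly}(n)\cdot T^{1-\gamma}$ on the above instances for a constant $\gamma>0$. Give it the same objective for a large enough polynomial number of steps, and return a random played vector. Since the optimum is at least $\frac12$, this is a polynomial time $(\frac14(1-h)+\frac\eps2)$-approximation, contradicting Theorem~\ref{thm:hard}.

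\section{Conclusion}

We have shown that the optimality of the ratio $\frac14(1-m)$ follows from one explicit function, a computation of its Hessian and Hoeffding's inequality. The hardness holds already for a single linear constraint and a $1$-smooth objective whose optimum is at least $\frac12$. Our constant $c$ is exponentially small in $k^3$, so the proof gives nothing when $\eps$ is polynomially small in $n$. We do not know whether an equally short argument covers that range.

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

Let $\vee$ and $\wedge$ denote the coordinate-wise maximum and minimum. Since $\nabla F$ is non-increasing, $F$ is concave along every segment whose endpoints are comparable. Hence,
\[
F(\vy\vee\vo)\le F(\vy)+\langle\nabla F(\vy),\vy\vee\vo-\vy\rangle
\qquad\text{and}\qquad
0\le F(\vy\wedge\vo)\le F(\vy)+\langle\nabla F(\vy),\vy\wedge\vo-\vy\rangle.
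\]
Adding these inequalities shows that the left-hand side in the lemma is at least $F(\vy\vee\vo)$. Let $\lambda=\|\vy\|_\infty$. If $\lambda=0$, we are done. Otherwise, let $\vq=\vo+(\vy\vee\vo-\vo)/\lambda\ge\vo$. This vector lies in $[0,1]^n$, because $q_i=o_i$ when $y_i\le o_i$, and $q_i\le y_i/\lambda\le1$ when $y_i>o_i$. Since $\vy\vee\vo=(1-\lambda)\vo+\lambda\vq$, concavity and $F(\vq)\ge0$ give $F(\vy\vee\vo)\ge(1-\lambda)F(\vo)$.\qed

\end{document}
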